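\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Positive Solutions from Bipartite Triangulations:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bihan and Spaenlehauer showed that being balanced, being positively decorable
and having a bipartite dual graph are equivalent conditions on a triangulation
of a convex polytope. A regular triangulation satisfying them yields a sparse
polynomial system with a positive solution for each simplex, and this system is
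maximally positive in the unimodular case. Their proof relies on Joswig's
coloring theorem and on Kouchnirenko's theorem. We give a short proof which
needs neither. To color the triangulation, we cut the polytope along a
hyperplane, color the two halves by induction, and match them by an even
permutation. To exclude further solutions, we use one inequality between
monomials.
\end{abstract}

\section{Introduction}

A real polynomial system with prescribed monomials usually has far fewer
positive solutions than complex ones, and systems with many positive solutions
are hard to construct. One of the main tools is Viro's method \cite{Vir}, which
Sturmfels \cite{St} used to obtain sparse systems with only real solutions.
Bihan and Spaenlehauer \cite{BSp} determined when every simplex in this
construction can be made to contribute a positive solution. The purpose of this
paper is to simplify the proof of their result.

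Throughout, $d\geq1$, $\A\subset\R^d$ is a finite set whose convex hull $Q$ has
dimension $d$, and $\Gamma$ is a triangulation of $Q$ with vertices in $\A$.
Given a real matrix $C$ with columns $c_a\in\R^d$, $a\in\A$, and a function
$h:\A\to\R$, the associated \emph{Viro system} is
\begin{equation}\label{E:viro}
\sum_{a\in\A}t^{h(a)}X^a\,c_a=0,\qquad t>0.
\end{equation}
It has $d$ equations in $X=(X_1,\dots,X_d)$. A solution is \emph{positive} if it
lies in $\R_{>0}^d$, and \emph{non-degenerate} if the Jacobian matrix is
invertible there. For $\A\subset\Z^d$, a system is \emph{maximally positive} if
all its solutions in $(\C^*)^d$ are positive.

\smallskip

{\bf Main results.} We prove the main theorem of \cite{BSp} in full. It has three
parts. First, if $h$ induces $\Gamma$ and $t$ is small, then each simplex
\emph{positively decorated} by $C$ gives its own non-degenerate positive
solution of \eqref{E:viro}. Second, for any triangulation, regular or not, some
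$C$ decorates all the simplices if and only if the vertices can be properly
colored with $d+1$ colors, if and only if the dual graph is bipartite. Third, a
regular triangulation with these properties gives a system with support $\A$
and as many positive solutions as there are simplices, which is maximally
positive if $\Gamma$ is unimodular. These statements are Theorems
\ref{T:viro} and \ref{T:main} below; they contain Theorem 2.4, Proposition 2.5
and Theorem 3.7 of \cite{BSp}.

The two hardest steps are quoted from the literature in \cite{BSp}, and these
are the steps we simplify. One is the passage from a bipartite dual graph to a
coloring. We obtain it by induction on hyperplane cuts, from the fact that an
even permutation of $d+1$ colors is determined by $d-1$ of its values. No
fundamental group, dual cell complex or analysis of links is involved. The
other is the absence of further complex solutions, for which inequality
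\eqref{E:ineq} takes the place of Kouchnirenko's theorem \cite{Kou}. The
deepest result we quote is the implicit function theorem.

\smallskip

{\bf Related works.} The coloring theorem goes back to Heawood \cite{Hea} for
$d=2$. In higher dimension it is due to Joswig \cite{J}, who reports earlier
special cases and an announcement by Edwards. Joswig transports colors along
loops of simplices and contracts these loops in the dual cell complex.
Planken's recent proof \cite{Pl} also goes through the simple connectivity of
that complex. These authors treat simply connected manifolds and spheres,
respectively, whereas our induction is specific to convex polytopes. It is a
gluing argument in the spirit of van Kampen's theorem, and our use of parity
corresponds to Joswig's observation that a turn around a face of codimension
two can at most exchange two colors.

The lower bound in Theorem \ref{T:viro} comes from the usual perturbation
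argument of \cite{St,BSp,BSS}, for which we claim no novelty. Exact counts for
small $t$ are also known: see the toric degenerations of Soprunova and Sottile
\cite{SS}, from which the existence of maximally positive systems also follows,
and, for positive solutions, Bihan \cite[Theorem 2.2]{B}. Inequality
\eqref{E:ineq} is an analytic form of Sturmfels' description of the initial
complex of a toric ideal \cite[Chapter 8]{St2}. Proposition \ref{P:easy} is from
\cite{BSp}. Its proof uses the signs of \cite{BSp,BSS}, read as orientations of
affine maps as in \cite{SS,B}.

\smallskip

{\bf Organization of the paper.} Section \ref{S:viro} counts the solutions of
Viro systems. Section \ref{S:color} proves the equivalence of the three
combinatorial conditions and concludes. The two sections are independent until
Theorem \ref{T:main}.

\section{Decorated simplices and Viro systems}\label{S:viro}

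By a \emph{simplex} of $\Gamma$ we mean a face of dimension $d$, and $V(\sigma)$
is the vertex set of the simplex $\sigma$. When $\A\subset\Z^d$, we call $\Gamma$
\emph{unimodular} if the edge vectors at a vertex of any simplex form a basis of
$\Z^d$.

\begin{definition}
The matrix $C$ \emph{positively decorates} $\sigma$ if the origin is an interior
point of the convex hull of $\{c_a : a\in V(\sigma)\}$.
\end{definition}

Equivalently, the kernel of the submatrix $(c_a)_{a\in V(\sigma)}$ is spanned by a
vector with positive entries, namely the barycentric coordinates of the origin.
By Cramer's rule, this is the sign condition on minors used in \cite{BSp}.

Let $\ell_\sigma$ be the affine function equal to $h$ on $V(\sigma)$. We say that
$h$ \emph{induces} $\Gamma$ if $h(b)>\ell_\sigma(b)$ for every simplex $\sigma$ and
every $b\in\A\setminus V(\sigma)$, and that $\Gamma$ is \emph{regular} if such an
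$h$ exists. In \cite{BSp}, regularity is certified by a convex function $\nu$ on
$Q$ whose maximal domains of linearity are the simplices. One then takes $h=\nu$
at the vertices of $\Gamma$, and $h>\nu$ at the unused points of $\A$, if there
are any.\footnote{Unused points must be lifted in this way. For
$\A=\{0,1,2,3\}$ and $h=0$, the coefficients of $(X-1)^3$ decorate the segment
$[0,3]$, but there is no non-degenerate root.}

\begin{theorem}\label{T:viro}
Suppose that $h$ induces $\Gamma$ and that $C$ positively decorates $N$ simplices.
For all sufficiently small $t>0$, the following hold.
\begin{enumerate}
\item System \eqref{E:viro} has at least $N$ non-degenerate positive solutions.
\item If all the simplices are positively decorated, it has exactly $N$ positive
solutions. If in addition $\A\subset\Z^d$ and $\Gamma$ is unimodular, it has no
other solution in $(\C^*)^d$.
\end{enumerate}
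\end{theorem}

\begin{proof}
Put $u_a=t^{h(a)}X^a$, so that the system reads $Cu=0$. Let $\sigma$ be a simplex
with vertices $a_0,\dots,a_d$ and barycentric coordinates
$\lambda_0,\dots,\lambda_d$, and let $\delta=h-\ell_\sigma$. Comparing the
exponents of $t$ and of $X$ gives
\begin{equation}\label{E:identity}
u_b=t^{\delta(b)}\prod_{i=0}^d u_{a_i}^{\lambda_i(b)}\qquad(b\in\A).
\end{equation}

(1) The ratios $y_i=u_{a_i}/u_{a_0}$, $1\leq i\leq d$, are coordinates on
$\R_{>0}^d$, as one sees by taking logarithms. Divided by $u_{a_0}$, the system
becomes
\begin{equation}\label{E:chart}
c_{a_0}+\sum_{i=1}^d y_i\,c_{a_i}
+\sum_{b\in\A\setminus V(\sigma)}t^{\delta(b)}\,
y_1^{\lambda_1(b)}\cdots y_d^{\lambda_d(b)}\,c_b=0 .
\end{equation}
Suppose that $\sigma$ is positively decorated. Without the last sum,
\eqref{E:chart} is a linear system with a unique solution $w$, which is positive.
Apply the implicit function theorem, with the numbers $t^{\delta(b)}\to0$ as
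parameters. It gives a neighborhood $U_\sigma$ of $w$ in which \eqref{E:chart} has
exactly one solution for small $t$. This solution is non-degenerate and tends to
$w$; call it $X_\sigma(t)$ in the original coordinates. Along $X_\sigma(t)$, the
ratio $u_b/u_{a_0}$ has a positive limit if $b\in V(\sigma)$, and tends to $0$
otherwise. So $\sigma$ is recovered as the set of terms of largest order, and the
$N$ solutions $X_\sigma(t)$ are distinct for small $t$.

(2) In the unimodular case the $\lambda_i(b)$ are integers, \eqref{E:identity}
holds on $(\C^*)^d$, the $y_i$ are coordinates on $(\C^*)^d$, and we take
$U_\sigma$ to be a complex neighborhood of $w$. The following argument then proves
both assertions.

Suppose that along a sequence $t\to0$ there are solutions different from all the
$X_\sigma(t)$. Rescale each vector $u$ so that $\max_a|u_a|=1$; this preserves
\eqref{E:identity}, since $\sum_i\lambda_i=1$. Along a subsequence, $u$ tends to a
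vector $u^*\neq0$ with $Cu^*=0$. Let $S=\{b:u_b^*\neq0\}$, and choose a simplex
$\sigma$ containing the barycenter of $S$. Then $\sum_{b\in S}\lambda_i(b)\geq0$ for
every $i$, so multiplying the identities \eqref{E:identity} over $S$ gives
\begin{equation}\label{E:ineq}
\prod_{b\in S}|u_b|\ \leq\ t^{\,\sum_{b\in S}\delta(b)} .
\end{equation}
The left side has a nonzero limit, so $\delta$ vanishes on $S$, that is,
$S\subset V(\sigma)$. As $\sigma$ is positively decorated, the restriction of $u^*$
to $V(\sigma)$ is a nonzero multiple of $(1,w)$. Hence $y\to w$. Our solutions thus
eventually lie in $U_\sigma$ and equal $X_\sigma(t)$, a contradiction.
\end{proof}

\section{From bipartite dual graphs to balanced triangulations}\label{S:color}

In this section $\Gamma$ need not be regular. Two simplices are \emph{adjacent} if
they share exactly $d$ vertices, and this relation defines the \emph{dual graph}.

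\begin{definition}
The triangulation $\Gamma$ is \emph{balanced} if its vertices can be given colors
in $\{0,\dots,d\}$ so that the ends of each edge have different colors. It is
\emph{positively decorable} if a single matrix positively decorates all its
simplices.
\end{definition}

Let $v_0=(-1,\dots,-1)$ and $v_i=v_0+(d+1)e_i$ for $1\leq i\leq d$, where
$e_1,\dots,e_d$ is the standard basis. These points are the vertices of a
$d$-simplex $\Delta$ with barycenter $0$, and none of them has a zero coordinate.
The \emph{sign} of an affine automorphism of $\R^d$ is the sign of its determinant.

\begin{lemma}\label{L:fold}
Let $\sigma,\tau$ be adjacent simplices, and let $\varphi,\psi$ be affine
automorphisms which agree on $\sigma\cap\tau$. If $\varphi(\sigma)$ and $\psi(\tau)$
have a common interior point, then $\varphi$ and $\psi$ have opposite signs.
\end{lemma}

\begin{proof}
The map $\psi^{-1}\varphi$ fixes pointwise the hyperplane spanned by
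$\sigma\cap\tau$, and sends an interior point of $\sigma$ to an interior point of
$\tau$, which lies on the other side.
\end{proof}

\begin{proposition}\label{P:easy}
If $\Gamma$ is balanced, it is positively decorable. If it is positively
decorable, its dual graph is bipartite.
\end{proposition}

\begin{proof}
Given a coloring, take $c_a=v_i$ for each vertex $a$ of color $i$, and $c_a=v_0$ at
the unused points of $\A$. Given a decoration, assign to $\sigma$ the sign of the
affine map sending each $a\in V(\sigma)$ to $c_a$. The image of $\sigma$ has $0$ in its
interior, so adjacent simplices get opposite signs by Lemma \ref{L:fold}.
\end{proof}

We come to the main step. For $x\in Q$, let $V(x)$ be the vertex set of the
smallest face of $\Gamma$ containing $x$. Note that $V(x)\subset V(y)$ for all
$y\in Q$ near $x$.

\begin{proposition}\label{P:cut}
If the dual graph of $\Gamma$ is bipartite, then $\Gamma$ is balanced.
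\end{proposition}

\begin{proof}
Choose signs $\varepsilon(\sigma)=\pm1$ which are opposite on adjacent simplices. A
\emph{labeling} of $\sigma$ is a bijection $\alpha:V(\sigma)\to\{0,\dots,d\}$. Call it
\emph{good} if the affine map $a\mapsto v_{\alpha(a)}$ from $\sigma$ onto $\Delta$ has
sign $\varepsilon(\sigma)$. Even permutations of the colors preserve this sign and
odd ones reverse it. We note the following.
\begin{itemize}
\item[$(*)$] If $\alpha,\beta$ are good labelings of equal or adjacent simplices,
then $\alpha=\pi\beta$ on their common vertices for some even permutation $\pi$.
\end{itemize}
Indeed, some permutation $\pi$ satisfies this equality. The labeling $\pi\beta$ is
good, trivially if the simplices are equal and by Lemma \ref{L:fold} otherwise.
Since $\beta$ is good too, $\pi$ is even.

Let $K\subset Q$ be a convex polytope of dimension $d$. A \emph{local coloring} of
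$K$ is a family of maps $\gamma_x:V(x)\to\{0,\dots,d\}$, $x\in K$, such that
\begin{itemize}
\item[(a)] $\gamma_y$ extends $\gamma_x$ for all $y\in K$ near $x$;
\item[(b)] $\gamma_x$ is a good labeling whenever $x$ is interior to a simplex.
\end{itemize}
The points in (b) are dense in $K$, so every $\gamma_x$ is the restriction of a good
labeling, and in particular is injective. It suffices to find a local coloring of
$Q$. Indeed, give each vertex $a$ the color $\gamma_a(a)$. If $m$ is the midpoint of
an edge $[a,b]$, then $x\mapsto\gamma_x(a)$ is locally constant on $[a,m]$ by (a), and
likewise for $b$. Hence
$\gamma_a(a)=\gamma_m(a)\neq\gamma_m(b)=\gamma_b(b)$.

We show that every $K$ has a local coloring, by induction on the number of
hyperplanes that are spanned by $(d-1)$-faces of $\Gamma$ and meet the interior of
$K$. If there is none, then $K$ lies in one simplex, and we restrict a good labeling
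of that simplex. Otherwise such a hyperplane cuts $K$ into two halves, which have
local colorings $\gamma^+$ and $\gamma^-$ by induction. The halves meet in a convex
set $W$ of dimension $d-1$. For each even permutation $\pi$, let
\[
W_\pi=\{x\in W:\ \gamma^+_x=\pi\gamma^-_x\}.
\]
These sets are closed by (a). By $(*)$, they cover the points of $W$ with
$|V(x)|\geq d$. The remaining points lie in faces of dimension at most $d-2$, so the
sets $W_\pi$ cover a dense subset of $W$, and hence all of $W$.

Two distinct even permutations differ on at least three colors. Therefore the sets
$W_\pi$ are disjoint on
\[
W'=\{x\in W:\ |V(x)|\geq d-1\}.
\]
Now $W'$ is obtained from $W$ by removing finitely many faces of dimension at most
$d-3$, so it is dense in $W$ and connected. (To join $p,q\in W'$, use
$[p,z]\cup[z,q]$, where $z\in W$ avoids the affine subspaces spanned by $p$ or $q$
and one of these faces; they have dimension at most $d-2$.) It follows that a single
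$W_\pi$ contains $W'$, and thus equals $W$. The local colorings $\gamma^+$ and
$\pi\gamma^-$ then agree on $W$, and together they form a local coloring of $K$.
\end{proof}

\begin{theorem}[Bihan and Spaenlehauer]\label{T:main}
For any triangulation $\Gamma$ of $Q$ with vertices in $\A$, the following are
equivalent:
\begin{enumerate}
\item $\Gamma$ is balanced;
\item $\Gamma$ is positively decorable;
\item the dual graph of $\Gamma$ is bipartite.
\end{enumerate}
Suppose that these conditions hold and that $\Gamma$ is regular. Then there is a real
system of $d$ equations, each with support exactly $\A$, whose positive solutions are
non-degenerate and as numerous as the simplices of $\Gamma$. If moreover
$\A\subset\Z^d$ and $\Gamma$ is unimodular, this system is maximally positive.
\end{theorem}

\begin{proof}
The equivalence is given by Propositions \ref{P:easy} and \ref{P:cut}. For the rest,
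apply Theorem \ref{T:viro} to the matrix built from a coloring in Proposition
\ref{P:easy}. This matrix has no zero entry, so every equation has support $\A$.
\end{proof}

The resulting system has a simple form. If $g_i$ is the sum of the terms
$t^{h(a)}X^a$ with $c_a=v_i$, it is equivalent to $g_0=g_1=\dots=g_d$.

\begin{example}
Take $\A=\{0,\pm e_1,\dots,\pm e_d\}$, with $h(0)=0$ and $h(\pm e_i)=1$. The induced
triangulation has one unimodular simplex in each orthant. Giving color $0$ to the
origin and color $i$ to $\pm e_i$ leads to
\[
1=t\,(X_1+X_1^{-1})=\dots=t\,(X_d+X_d^{-1}).
\]
For $0<t<1/2$ this system has $2^d$ solutions in $(\C^*)^d$, all of them positive.
\end{example}

The proof of Proposition \ref{P:cut} also shows how the equivalence can fail for a
complex whose union is not convex, such as the annulus in \cite[Figure 2]{BSp}. A cut
may then have several components, and these may require different permutations.

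\end{document}
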